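\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

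\title[Spaces of Fibrations of Spheres]{Spaces of Fibrations of Spheres\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a component of the moduli space of smooth fibrations of a sphere, by connected fibers of any positive dimension and codimension, has the homotopy type of a finite-dimensional complex if and only if the sphere is three-dimensional. For circle fibrations of spheres of large dimension, we compute the rational homotopy groups of every component in a range.

On the three-sphere we remove the hypothesis of local triviality from the theorem of DeTurck, Fang, Gluck, Lichtenfelz, Merling, Wang and Yang: each path component of the space of all smooth unit vector fields with closed orbits has the homotopy type of its subspace of linear fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

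\section{Introduction}

The complex numbers, the quaternions and the octonions give us three kinds of Hopf fibrations,
\[
S^1\subset S^{2n+1}\to \C P^n,\qquad S^3\subset S^{4n+3}\to \mathbb{H}P^n,\qquad S^7\subset S^{15}\to S^8 .
\]
The congruent copies of any one of them form a compact manifold, which sits inside the infinite-dimensional space of all smooth fibrations of the same sphere. How much of the larger space does it account for?

On $S^3$, it accounts for the entire homotopy type. Gluck and Warner \cite{GW} proved this in 1983 for fibrations by great circles. DeTurck, Fang, Gluck, Lichtenfelz, Merling, Wang and Yang \cite{D} then proved it for all smooth fibrations by simple closed curves, obtaining $S^2\sqcup S^2$ for oriented fibers and $\R P^2\sqcup\R P^2$ for unoriented ones.

Here we take up all the remaining spheres and fibers. The moduli space can now have infinitely many components, as it does for $S^7$ \cite{MY}, so we ask about one component at a time.

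\begin{introthm}\label{A}
Let $\cF$ be any component of the space of smooth fibrations of $S^N$ by connected, oriented fibers of dimension strictly between $0$ and $N$. Then $\cF$ is homotopy equivalent to a finite-dimensional CW complex if and only if $N=3$. More precisely, $N$ is odd, and:
\begin{enumerate}
\item if $N=3$, then $\cF\simeq S^2$, by \cite{D};
\item if $N=5$, then for every prime $p\ge 29$ we have $H^i(\cF;\F_p)\neq0$ for infinitely many $i$;
\item if $N\geq7$, then the universal cover of $\cF$ has nonzero rational homotopy groups, and nonzero rational homology groups, in infinitely many degrees.
\end{enumerate}
The first assertion also holds for unoriented fibers.
\end{introthm}

In particular, $S^3$ is the only sphere on which a family of Hopf fibrations is a deformation retract of its component. On that sphere, however, the theorem of \cite{D} holds under a weaker hypothesis: it is enough that the curves close up.

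Let $\Per(S^3)$ be the space of smooth unit vector fields on $S^3$ all of whose orbits are closed, with the $C^\infty$ topology. This is the space of all smooth foliations of $S^3$ by oriented circles. Call such a field \emph{linear} if its orbits are those of a circle subgroup of $SO(4)$.

\begin{introthm}\label{B}
Each path component of $\Per(S^3)$ is homotopy equivalent, by inclusion, to its subspace of linear fields. Two components consist of the fibrations and have the homotopy type of $S^2$. There are two further components for each pair of coprime integers $a>b\geq1$, each with the homotopy type of $S^2\times S^2$, and there are no others.
\end{introthm}

These path components are not all open: the linear fields with weights $(b+1,b)$ converge to a Hopf field, while the lengths of their regular orbits tend to infinity. Part of the proof is to show that this cannot happen along a path.

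For fibers of dimension at most three, part (3) of Theorem~\ref{A} is a case of a result about arbitrary total spaces.

\begin{introthm}\label{C}
Let $M$ be a closed, connected, orientable manifold of dimension $N\geq6$, and let $\cF$ be any component of the space of smooth fibrations of $M$ with fiber $S^1$, $S^2$ or $S^3$. Then
\[
\pi_i(\cF)\otimes\Q\neq0\qquad\text{for all } i\geq 2N+2 \text{ with } i\equiv 2-N \pmod 4,
\]
and the universal cover of $\cF$ has nonzero rational homology in infinitely many degrees.
\end{introthm}

In low degrees we can say exactly what takes the place of the two-sphere.

\begin{introthm}\label{Dthm}
Let $\cF$ be any component of the space of smooth fibrations of $S^{2n+1}$ by oriented simple closed curves. For $2\le k\le \frac{2n}{3}-5$,
\[
\dim\, \pi_k(\cF)\otimes\Q=
\begin{cases}
\lfloor (n-1)/2\rfloor & k\equiv0 \pmod 4,\\
\lfloor n/2\rfloor+1 & k\equiv2 \pmod 4,\\
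0& k \text{ odd}.
\end{cases}
\]
\end{introthm}

For comparison, in this range the space $O(2n+2)/U(n+1)$ of Hopf fibrations has rank one for $k\equiv2\pmod 4$ and rank zero otherwise. We do not determine the full homotopy type of $\cF$ when $N\geq5$, nor whether part (3) of Theorem~\ref{A} holds for $N=5$.

The idea behind Theorems~\ref{A} and~\ref{C} is that a manifold fibered by circles bounds a disk bundle, and does so in families. Applying the signature theorem to these fillings restricts the families of manifolds that can be fibered. In dimensions six and up, the \emph{Pontryagin--Weiss classes} violate the restriction. The existence theorem we use for them does not reach dimension five. There we work instead with free actions of a cyclic group, constructed so that the associated bundle can be fibered over as large a skeleton of the classifying space as we please.

\medskip
\noindent\textbf{Closely related results.}
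Hong, Kalliongis, McCullough and Rubinstein \cite{HKMR} set up the theory of spaces of fiberings, and proved that the components are contractible for Haken Seifert manifolds. Wang and Yang \cite{WY} showed that the space of circle fiberings of $S^1\times S^2$ has no finite-dimensional homotopy type. Fang \cite{Fang} treats regular fiberings in dimensions up to three, and announces a sequel on Seifert fiberings of a fixed type with the quotient topology. Lemma~\ref{centralizer} below belongs to that program; the passage to the topology of vector fields is a separate matter. We know of no earlier determination of the homotopy groups of these moduli spaces for higher spheres.

Pontryagin--Weiss classes, and their link with the signature theorem, were discovered by Weiss \cite{Weiss}; we rely on the existence theorem of Krannich and Kupers \cite{KK}. The idea of probing $B\Diff(S^5)$ with fake lens spaces and a localized family signature theorem is due to Galatius and Randal-Williams \cite{GRW}. To it we add control over skeleta and a $K$-theoretic relation satisfied by fibered families. The calculation of $\pi_*B\Diff(X)\otimes\Q$ in Section~\ref{last} follows Farrell--Hsiang \cite{FH} and Burghelea \cite{Bu}.

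\medskip
\noindent\textbf{Conventions.}
Smooth means $C^\infty$, and diffeomorphism groups carry the $C^\infty$ topology. We write $\Diff_\partial$ for diffeomorphisms which are the identity near the boundary, and $\Top(d)$ for the homeomorphisms of $\R^d$ fixing the origin. Pontryagin classes are rational.

\section{Preliminaries}

\subsection{The moduli space}
Let $\phi\colon M\to X$ be a smooth fiber bundle of closed connected manifolds with connected fiber. Let $\Aut(\phi)\subset\Diff(M)$ consist of the diffeomorphisms which permute the fibers, respecting their orientations if these are given. As in \cite{D,Fang,HKMR}, the space of fibrations of $M$ is the disjoint union, over equivalence classes of $\phi$, of the spaces
\[
\Fib(\phi)=\Diff(M)/\Aut(\phi).
\]
Each of these is a Fr\'echet manifold, and $\Diff(M)\to\Fib(\phi)$ is a principal bundle \cite{HKMR,Fang}. So the components of $\Fib(\phi)$ are all homeomorphic, and we have a homotopy fiber sequence
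\begin{equation}\label{big}
\Fib(\phi)\to B\Aut(\phi)\to B\Diff(M).
\end{equation}

Suppose that the fiber is $S^k$ with $1\le k\le3$. Then $O(k+1)\subset\Diff(S^k)$ is a homotopy equivalence, by Smale \cite{Smale} and Hatcher \cite{Hatcher} when $k=2,3$. Hence every $M$-bundle with structure group $\Aut(\phi)$ is the unit sphere bundle of a vector bundle over a smooth $X$-bundle. In particular, it is the fiberwise boundary of the corresponding disk bundle.

When the fibers are oriented circles, $\phi$ is the orbit map of a free circle action. The centralizer of this action is weakly equivalent to $\Aut(\phi)$, since the two groups fiber over the same subgroup of $\Diff(X)$ and $S^1\simeq\Diff^+(S^1)$.

\subsection{The possible fibrations of a sphere}\label{possible}
Let $M=S^N$, and let the fiber have dimension $k$ with $0<k<N$. Browder \cite{Browder} proved that the fiber is homotopy equivalent to $S^1$, $S^3$ or $S^7$. The base is simply connected, and the Gysin sequence gives $H^*(X)=\Z[x]/(x^{n+1})$ with $|x|=k+1$ and $N+1=(k+1)(n+1)$, $n\geq1$. Moreover $x^{n+1}\neq0$ mod $3$ in the mapping cone of $\phi$. There are three cases.
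\begin{itemize}
\item If $k=1$, then $N=2n+1$ and $X\simeq\C P^n$.
\item If $k=3$, then $N=4n+3$, and the fiber is $S^3$ by Perelman's theorem.
\item If $k=7$, then $x^3=P^4x=P^1P^3x=0$ mod $3$ in the mapping cone. So $n=1$, $N=15$, and $X$ is a homotopy $8$-sphere.
\end{itemize}

\subsection{A criterion for infinite dimension}

\begin{lem}\label{criterion}
Let $\Phi$ be a topological group, and let $\Phi\to\cF$ be a map to a component of $\Fib(\phi)$ which is nonzero on $\pi_i\otimes\Q$ for infinitely many $i$. Then the universal cover $\widetilde\cF$ has nonzero rational homology in infinitely many degrees.
\end{lem}

\begin{proof}
Choose such degrees $2\le i_1<\dots<i_r$. The universal cover of the identity component of $\Phi$ is rationally a product of Eilenberg--MacLane spaces. So there is a map
\[
K(\Q,i_1)\times\dots\times K(\Q,i_r)\to\widetilde\cF_\Q
\]
which is injective on homotopy groups. By the mapping theorem \cite[Theorem 28.6]{FHT}, such a map of simply connected spaces cannot decrease rational Lusternik--Schnirelmann category. The source has cup length at least $r$, and $r$ is arbitrary, so $\widetilde\cF$ has infinite rational category. A simply connected space whose rational homology vanishes above degree $d$ has rational category at most $d$.
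\end{proof}

\section{Closed orbits suffice on the three-sphere}

For coprime $a\ge b\geq1$, let $\R/\Z$ act on $S^3\subset\C^2$ by
\[
\sigma_{a,b}(t)(z,w)=(e^{2\pi iat}z,\ e^{2\pi ibt}w).
\]
By Epstein's theorem \cite{Epstein}, each $v\in\Per(S^3)$ can be multiplied by a positive smooth function so as to generate an effective action of $\R/\Z$. By the classification of fixed-point-free circle actions \cite{Orlik}, that action is smoothly conjugate to exactly one $\sigma_{a,b}$. We call $(a,b)$ the \emph{type} of $v$. It is determined by the multiplicities of the exceptional orbits, of which there are at most two. The remaining, regular, orbits fill a connected dense open set.

Let $\Per_{a,b}\subset\Per(S^3)$ be the subspace of fields of type $(a,b)$. Let $\Act_{a,b}$ be the space of actions conjugate to $\sigma_{a,b}$, with the $C^\infty$ topology on their generators, and let $C_{a,b}\subset\Diff(S^3)$ be the centralizer of $\sigma_{a,b}$.

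\begin{lem}\label{rigid}
The set $\Act_{a,b}$ is open in the space of smooth circle actions, and the orbit map $\Diff(S^3)\to\Act_{a,b}$ is a principal $C_{a,b}$-bundle.
\end{lem}

\begin{proof}
This is the classical averaging argument. For an action $\gamma$ near $\sigma=\sigma_{a,b}$, put
\[
h(x)=\int_0^1\sigma(-t)\gamma(t)x\,dt\in\R^4 .
\]
Then $h\circ\gamma(s)=\sigma(s)\circ h$. The map $h/|h|$ depends continuously on $\gamma$ and is close to the identity, so it is a diffeomorphism conjugating $\gamma$ to $\sigma$. This gives a local section near $\sigma$, which we can translate to any other point.
\end{proof}

\begin{prop}\label{paths}
The type is constant along paths in $\Per(S^3)$, and the map $\Act_{a,b}\to\Per_{a,b}$ which normalizes the generator is a homotopy equivalence.
\end{prop}

\begin{proof}
Fix $v_0$ of type $(a,b)$, and $f>0$ such that $fv_0$ generates an effective action. Let $D_x$ be a small geodesic disk through $x$ orthogonal to $v_0(x)$, and let $v$ range over a small neighborhood $U$ of $v_0$ in $\Per(S^3)$. By the Implicit Function Theorem, there is a unique time $T_v(x)$ near $1$ at which the flow of $fv$ carries $x$ into $D_x$, and $v\mapsto T_v\in C^\infty(S^3)$ is continuous. Let $Z_v$ be the set of $x$ which return to $x$ itself at this time. It is a compact union of orbits, consisting of the points which have a period near $1$.

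The set $Z_v$ is not empty. If $a=1$, this is Seifert's theorem that a field near the Hopf field has a closed orbit going once around near a fiber \cite{Seifert} (see also \cite{Fuller}). If $a>1$, the orbit of $fv_0$ of period $1/a$ has holonomy conjugate to a nontrivial rotation. It therefore persists, and we traverse it $a$ times.

For $x\in Z_v$, the return map of $D_x$ at time near $1$ is a power of the holonomy of the orbit of $v$ through $x$. So it is conjugate to a rotation through a rational multiple of $2\pi$, and it is the identity if the orbit is regular. If it is the identity, then $Z_v$ contains a neighborhood of $x$. Since the regular points are connected and dense, there are just two possibilities:
\begin{enumerate}
\item $Z_v=S^3$, and all these return maps are the identity;
\item $Z_v$ consists of exceptional orbits, and none of these return maps has the eigenvalue $1$.
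\end{enumerate}
Let $\mu(v)$ be the minimum over $Z_v$ of the trace of the derivative of the return map. Then $\mu=2$ in case (1) and $\mu<2$ in case (2). The function $\mu$ is lower semicontinuous, since $\{(v,x):x\in Z_v\}$ is closed in $U\times S^3$. It is upper semicontinuous in case (1) because $\mu\le2$, and in case (2) because nondegenerate orbits persist. So $\mu$ is continuous.

But $\mu$ takes values in the countable set $2\cos(2\pi\Q)$, and it takes only finitely many values on $U\cap\Per_{a,b}$. Hence $\mu=2$ along every path in $U$ starting at $v_0$, and also on a neighborhood of $v_0$ in $\Per_{a,b}$.

When $\mu(v)=2$, the function $T_v$ is a period at every point. It is constant along orbits, since the periods of an orbit form a discrete set. So $T_vfv$ generates a circle action, which depends continuously on $v$ and lies in $\Act_{a,b}$ by Lemma~\ref{rigid} if $U$ is small enough. Thus the type is locally constant along paths, and $\Act_{a,b}\to\Per_{a,b}$ has local sections.

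The fiber of this map over $v$ consists of the fields $v/g$, where $g>0$ is smooth and has integral $1$ along each regular orbit. This is a convex condition on $g$. A partition of unity now gives a global section, and straight lines deform $\Act_{a,b}$ onto its image.
\end{proof}

\begin{lem}\label{centralizer}
The inclusions $U(2)\subset C_{1,1}$ and, for $a>b$, $T^2\subset C_{a,b}$ are weak homotopy equivalences.
\end{lem}

\begin{proof}
For the Hopf fibration $H$, the equivalence $U(2)\simeq\Aut(H)\simeq C_{1,1}$ is established in \cite[Section 5]{D}. So let $a>b$.

An element of $C_{a,b}$ preserves the orientation of $S^3$, because regular orbits have nonzero linking number. It also preserves the unique orbit $O=\{w=0\}$ with isotropy of order $a$. Differentiation therefore maps $C_{a,b}$ to the group of equivariant, orientation-preserving automorphisms of the normal bundle of $O$. That group fibers over $O$, with fiber the centralizer of a rotation in $GL_2^+(\R)$. This fiber retracts to $SO(2)$, so $T^2$ maps to the group by a homotopy equivalence.

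By the uniqueness of equivariant tubular neighborhoods, it remains to prove weak contractibility of the group of equivariant diffeomorphisms of the complementary solid torus $S^1\times_{\Z/b}D^2$ which are the identity near the boundary. These lift uniquely to maps
\[
(u,z)\mapsto(ue^{if(z)},h(z))
\]
of $S^1\times D^2$, where $f$ is a $\Z/b$-invariant real function vanishing near the boundary, and $h\in\Diff_\partial(D^2)$ commutes with $\Z/b$. The functions $f$ form a vector space.

If $b=1$, the group of all such $h$ is contractible by Smale's theorem \cite{Smale}. If $b>1$, differentiation at the origin maps it to a group equivalent to $SO(2)$. The homotopy fiber is the group of equivariant diffeomorphisms of an annulus which are the identity near both boundary circles. Passing to the quotient annulus shows that this fiber has contractible components, indexed by the powers of the full Dehn twist. The generator of $\pi_1SO(2)$ maps to this twist, so the group of all $h$ is again weakly contractible.
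\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Hatcher's theorem $O(4)\simeq\Diff(S^3)$ \cite{Hatcher}, Lemmas~\ref{rigid} and~\ref{centralizer}, and the Five Lemma, the inclusions
\[
O(4)/U(2)\subset\Act_{1,1}\qquad\text{and}\qquad O(4)/T^2\subset\Act_{a,b}\quad(a>b)
\]
are weak equivalences. Each $\Act_{a,b}$ is metrizable and is locally a retract of an open subset of $\Diff(S^3)$. It is therefore an ANR, and the inclusions are homotopy equivalences \cite{Palais}. Now apply Proposition~\ref{paths}, noting that $SO(4)/U(2)=S^2$ and $SO(4)/T^2=S^2\times S^2$.
\end{proof}

\section{Pontryagin--Weiss classes and dimensions at least six}

\subsection{Bundles which do not bound}
Let $N\ge6$ and $Q_N=\Top(N)/O(N)$. Morlet's equivalence \cite{BL}, \cite[Essay V]{KS},
\[
B\Diff_\partial(D^N)\simeq\Omega^N_0Q_N,
\]
has the following description. A smooth $D^N$-bundle over $D^m$, trivialized over $\partial D^m$ and along the boundaries of the fibers, is topologically trivial by the Alexander trick. Its vertical tangent bundle is then a linear structure on the trivial $\R^N$-bundle over $D^m\times D^N$, standard on the boundary. This is an element of $\pi_{m+N}Q_N$.

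Suppose that $m+N+1=4j$ with $2j>N+1$. The class $p_j$ vanishes on $BO(N+1)$, which has no odd rational cohomology, so it lifts uniquely to $\bar p_j\in H^{4j}(B\Top,BO(N+1);\Q)$. Evaluating $\bar p_j$ defines a homomorphism
\[
w\colon \pi_mB\Diff_\partial(D^N)=\pi_{4j}(B\Top(N),BO(N))\to\Q .
\]

\begin{theorem}[Krannich--Kupers {\cite[Theorem A]{KK}}]\label{KKthm}
For all $N\geq6$ and $j\geq1$, the class $p_j$ is nonzero on $\pi_{4j}B\Top(N)$.
\end{theorem}

In particular $w\neq0$. Now fix a disk $D^N$ in a closed, connected, oriented $N$-manifold $M$. An element $\alpha\in\pi_mB\Diff_\partial(D^N)$ gives a smooth $M$-bundle $E_\alpha\to S^m$, obtained by altering $S^m\times M$ inside $D^m\times D^N$.

\begin{prop}\label{bounding}
Let $m=4j-N-1>2N+2$. If $E_\alpha$ is the fiberwise boundary of a smooth bundle $D\to S^m$ with compact oriented fiber $V$, then $w(\alpha)=0$.
\end{prop}

\begin{proof}
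The Alexander trick gives a fiberwise homeomorphism $E_\alpha\cong S^m\times M$ which is the identity outside $D^m\times D^N$. Use it to form the closed oriented topological $4j$-manifold
\[
Z=D\ \cup\ (S^m\times M\times[0,1])\ \cup\ (S^m\times -V).
\]
It fibers over $S^m$ with fibers of dimension $N+1$, so
\begin{equation}\label{gap}
H^r(Z;\Q)=0\qquad\text{for } N+1<r<m .
\end{equation}
This range contains $2j$, so $Z$ has signature zero.

Outside the interior of the $4j$-ball $\Delta=D^m\times D^N\times[0,1]$, the vertical tangent microbundle of $Z$ is a vector bundle of rank $N+1$. On $\partial\Delta$ its linear structure is the standard one, except on the face $D^m\times D^N\times0$, where it is the stabilization of the Morlet class of $\alpha$. Therefore
\[
\langle p_j(Z),[Z]\rangle=\pm w(\alpha).
\]
Removing the interior of $\Delta$ is injective on cohomology below degree $4j$, so $p_i(Z)=0$ for $2N+2<4i<4j$. By \eqref{gap}, also $p_i(Z)=0$ for $N+1<4i\le 2N+2$. A monomial of degree $4j$ in classes of degree at most $N+1$ has a factor whose degree lies in $(N+1,2N+2]$, so it vanishes by \eqref{gap} as well.

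Thus $p_j$ is the only monomial in the Hirzebruch polynomial $L_j$ which can be nonzero on $Z$. Its coefficient is not zero, and the signature theorem holds for topological manifolds. So $w(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $\phi\in\cF$, put $m=i+1$, and choose $\alpha\in\pi_i\Diff_\partial(D^N)$ with $w(\alpha)\neq0$. Suppose that the orbit map $\Diff_\partial(D^N)\to\cF$ kills $r\alpha$ for some $r\neq0$. Then $E_{r\alpha}$ has structure group $\Aut(\phi)$, so it is the fiberwise boundary of a disk bundle. The fiber $V$ of this filling is orientable, since $M$ is orientable and $\pi_1M\to\pi_1V$ is onto. This contradicts Proposition~\ref{bounding}. So the image of $\alpha$ in $\pi_i\cF$ has infinite order, and Lemma~\ref{criterion} gives the last assertion.
\end{proof}

\subsection{Fibrations by seven-spheres}
A bundle of seven-spheres need not be linear, so here we argue differently. We find classes in $\Aut(\phi)$, coming from the base, which die in $\Diff(S^{15})$.

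\begin{prop}\label{seven}
Let $\phi\colon S^{15}\to X$ be a smooth fibration whose fiber $F$ is a homotopy $7$-sphere, and let $\cF$ be a component of $\Fib(\phi)$. Then there is a map from a topological group to $\cF$ which is nonzero on $\pi_m\otimes\Q$ for all large $m\equiv3\pmod4$.
\end{prop}

\begin{proof}
Trivialize $\phi$ over a disk in $X$, to get an embedding $e\colon D^8\times F\to D^{15}\subset S^{15}$. Taking products with the identity of $F$ maps $\Diff_\partial(D^8)$ into $\Aut(\phi)\cap\Diff_\partial(D^{15})$. Define a homomorphism $\theta\colon\Omega_0^8\Top(8)\to\Omega_0^{15}\Top(15)$ by
\[
\theta(f)\big(e(y,z)\big)=de_{(y,z)}\circ\big(f(y)\times\mathrm{id}_{T_zF}\big)\circ de_{(y,z)}^{-1},
\]
with value the identity outside the image of $e$. Morlet's map records the linear structure that a smoothing puts on the tangent microbundle, so it commutes with products and with codimension-zero embeddings. We thus have a homotopy commutative diagram
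\[
\begin{array}{ccccc}
\Omega_0^8\Top(8)&\longrightarrow& B\Diff_\partial(D^8)&\longrightarrow& B\Aut(\phi)\\[2pt]
{\scriptstyle\theta}\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\Omega_0^{15}\Top(15)&\longrightarrow& B\Diff_\partial(D^{15})&\longrightarrow& B\Diff(S^{15}).
\end{array}
\]

We claim that $\theta$ is zero on rational homotopy groups. The formula for $\theta$ depends only on the class of $de_{(y,z)}$ in
\[
V=GL_{15}(\R)/GL_7(\R)\simeq SO(15)/SO(7),
\]
and up to homotopy we may replace this by the class of $de_{(0,z)}$. So for $m\geq1$ and $f\in\pi_{m+8}\Top(8)$, the class $\theta(f)$ factors as
\[
S^{m+15}\to S^{m+8}\wedge F_+\to S^{m+8}\wedge V_+\to\Top(15),
\]
where the first map is the Pontryagin--Thom collapse. By the Freudenthal theorem,
\[
\pi_{m+15}(S^{m+8}\wedge V_+)\otimes\Q=H_7(V;\Q).
\]
This group is zero, since $V$ is rationally $S^{15}\times S^{19}\times S^{23}\times S^{27}$. This proves the claim.

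Let $\Phi$ be the identity component of the homotopy fiber of $\theta$. It is a topological group, and by the claim, $\Phi\to\Omega^8_0\Top(8)$ is onto on rational homotopy groups. By the diagram and \eqref{big}, it maps to a component of $\Fib(\phi)$, which we may identify with $\cF$.

For large $m=4j-9$, Theorem~\ref{KKthm} shows that $\Phi\to B\Diff_\partial(D^8)$ is nonzero on $\pi_m\otimes\Q$. The homotopy fiber of $B\Diff_\partial(D^8)\to B\Diff(X)$ is a union of components of the frame bundle of $X$, because the complement of $D^8$ in $X$ is a disk. That frame bundle has finite homotopy groups above degree $15$. So the composite
\[
\Phi\to\cF\to B\Aut(\phi)\to B\Diff(X)
\]
is nonzero on $\pi_m\otimes\Q$, and hence so is its first map.
\end{proof}

\section{Fake lens spaces and the five-sphere}

Let $\phi\colon S^5\to X$ be a fibration by oriented circles, and let $\cF$ be its component. We do not assume that $X$ is diffeomorphic to $\C P^2$. The group $\Diff^+(S^5)$ is connected, by Cerf's theorem \cite{Cerf} and the absence of exotic $6$-spheres, so it acts on $\cF$. Our goal is the following.

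\begin{theorem}\label{five}
For every prime $p\geq29$, we have $H^i(\cF;\F_p)\neq0$ for infinitely many $i$.
\end{theorem}

Let $G=\Z/p$, with generator $g$, and let $\chi$ be the character with $\chi(g)=\zeta=e^{2\pi i/p}$. Given a smooth free action $\gamma$ of $G$ on $S^5$, some number $q>0$ of copies of it bound a compact oriented free $G$-manifold $W$. The $G$-signature $\Sign(W)$ lies in the subgroup $R^-$ of the representation ring $R(G)$ on which complex conjugation acts by $-1$. The Atiyah--Singer invariant
\[
\rho_\gamma(h)=\Sign(W)(h)/q,\qquad h\neq1,
\]
does not depend on $W$ \cite[III, \S7]{AS}. Let $\gamma_0$ be the restriction to $G$ of a free circle action whose orbits are the fibers of $\phi$.

Finally, let $B_\gamma=EG\times_\gamma\cF$, and let $t\in H^2(B_\gamma;\F_p)$ be the first Chern class of $\chi$. The theorem will come from comparing two propositions: one constrains $\rho_\gamma$, and the other shows that it is flexible.

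\begin{prop}\label{relation}
There is a nonzero polynomial $P\in\Q[x_1,\dots,x_{13}]$, independent of $\gamma$, such that
\[
P\big(\rho_\gamma(g),\rho_\gamma(g^2),\dots,\rho_\gamma(g^{13})\big)=0
\]
whenever $t$ is not nilpotent in $H^*(B_\gamma;\F_p)$.
\end{prop}

\begin{prop}\label{flexible}
For each $d$, there is a subgroup $\Lambda\subset R^-$ of finite index with the following property. For every $\xi\in\Lambda$ there is a smooth free action $\gamma$ on $S^5$ such that $\rho_\gamma=\rho_{\gamma_0}+\xi$, and such that the maps $B\gamma,B\gamma_0\colon BG\to B\Diff^+(S^5)$ are homotopic on the $d$-skeleton.
\end{prop}

\subsection{A relation among signatures}

\begin{proof}[Proof of Proposition~\ref{relation}]
Replace $B_\gamma$ by a weakly equivalent CW complex $B$. The $S^5$-bundle over $B$ pulled back from $BG$ carries a tautological fibration in each fiber. So it is the unit circle bundle of a complex line bundle $\ell$ over an oriented smooth $X$-bundle $Y\to B$.

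Let $\cK(B)$ and $\cK(Y)$ be the inverse limits of $K^0(B')\otimes\Z_{(p)}$ and $K^0(Y|_{B'})\otimes\Z_{(p)}$ over the finite connected subcomplexes $B'\subset B$. All our constructions will be compatible with restriction, so we may check identities over each $B'$. Since $X\simeq\C P^2$, the Leray--Hirsch theorem shows that $\cK(Y)$ is a free $\cK(B)$-module on $1,\ell,\ell^2$. Let $\sigma$ be the symbol of the signature operator along the fibers of $Y$, and let
\[
I\colon\cK(Y)\to\cK(B),\qquad I(z)=\ind(\sigma z),
\]
be the family index \cite[IV]{AS}. It is $\cK(B)$-linear.

\smallskip
\noindent\emph{Step 1: passing to a field.}
We claim that $R(G)\to\cK(B)$ is injective. Suppose that $\sum_{i=0}^{p-1} n_i\chi^i$ maps to zero. Over each $B'$, its total Chern class mod $p$ has order prime to $p$ and also order a power of $p$, so it equals $1$. Cohomology with field coefficients is detected on finite subcomplexes, and $t$ is not nilpotent. Hence $\prod(1+it)^{n_i}=1$ in $\F_p[[t]]$. Unique factorization in $\F_p[t]$ gives $n_i=0$ for $i\neq0$, and then $n_0=0$ by rank.

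Since $R(G)\otimes\Q=\Q\times\Q(\zeta)$, the second idempotent cuts out a nonzero $\Q(\zeta)$-algebra in $\cK(B)\otimes\Q$. Dividing by a maximal ideal gives a homomorphism from $\cK(B)$ to a field $\mathbb K\supset\Q(\zeta)$, with $\chi\mapsto\zeta$. Put $A=\cK(Y)\otimes_{\cK(B)}\mathbb K$. This is a $\mathbb K$-algebra with basis $1,\ell,\ell^2$, and $I$ induces a linear functional on it.

\smallskip
\noindent\emph{Step 2: localization.}
Glue $q$ copies of the disk bundle $D(\ell)$ to the $W$-bundle pulled back from $BG$. We obtain a smooth bundle $Z\to B$ of closed oriented $6$-manifolds. The middle cohomology of its fibers is $H^3(W)$, so by the index theorem for families, its signature symbol $\sigma_Z$ has index $\Sign(W)$ \cite{Atiyah}.

As $G$ acts freely on the $6$-manifold $W$, there is an equivariant map from $W$ to the unit sphere $S^7$ of the representation $4\chi$. This lifts the Euler class $(1-\chi)^4$ to the $K$-theory of $Z$ relative to the $W$-bundle. On the $\nu$-th copy of $D(\ell)$, write the lift as $uy_\nu$, where $u$ is the Thom class and $y_\nu\in\cK(Y)$. Restriction to the zero section gives $(1-\ell)y_\nu=(1-\chi)^4$.

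On $D(\ell)$, the symbol $\sigma_Z$ is the product of $\sigma$ with the signature symbol of $\ell$. The product of the latter symbol with $u$ is the Thom class of $\ell\otimes_\R\C$ multiplied by
\[
\pm\frac{(\ell^{-1}-\ell)(1-\ell)}{(1-\ell)(1-\ell^{-1})}=\mp(1+\ell),
\]
as we see by restricting to the origin in $U(1)$-equivariant $K$-theory. Thus, with $y=\sum y_\nu$, and after changing the sign of $I$ if necessary,
\begin{equation}\label{local}
(1-\chi)^4\,\Sign(W)=I\big((1+\ell)y\big),\qquad (1-\ell)y=q(1-\chi)^4 .
\end{equation}

\smallskip
\noindent\emph{Step 3: Adams operations.}
Let $T$ be the complexified vertical tangent bundle of $Y$, with formal roots $s_1^{\pm1},s_2^{\pm1}$. For $1\le k\le13$, put
\[
\alpha_k=\prod_{i=1}^2\frac{s_i^k-s_i^{-k}}{s_i-s_i^{-1}},\qquad
\beta_k=\prod_{i=1}^2\frac{(1-s_i^k)(1-s_i^{-k})}{(1-s_i)(1-s_i^{-1})}.
\]
These are symmetric polynomials in $s_1+s_1^{-1}$ and $s_2+s_2^{-1}$, and hence universal integer polynomials in $T$ and $\Lambda^2T$. The class $\beta_k$ has rank $k^4$, so it is a unit in $\cK(Y)$.

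We have $\psi^k\sigma=\alpha_k\sigma$. Indeed, it suffices to check this in $K^0_{SO(4)}(\R^4)$, which injects into the representation ring of the maximal torus, and there $\sigma$ becomes $\pm\prod(s_i-s_i^{-1})$. Next, the topological index is the composite of the Thom isomorphism of a complexified vertical normal bundle, extension by zero, and the inverse of the Thom isomorphism of a trivial bundle. The operation $\psi^k$ multiplies Thom classes by Bott's multiplicative class, whose value on $T$ is $\beta_k$. Therefore
\[
\psi^kI(z)=I\big(\alpha_k\beta_k^{-1}\psi^kz\big).
\]

Now apply $\psi^k$ to \eqref{local} and pass to $A$. The second equation becomes $(1-\ell^k)\psi^ky=q(1-\zeta^k)^4\neq0$, so $1-\ell^k$ is a unit in $A$. The first equation becomes
\begin{equation}\label{rhoformula}
\rho_\gamma(g^k)=I\left(\frac{\alpha_k\,(1+\ell^k)}{\beta_k\,(1-\ell^k)}\right),\qquad 1\le k\le13 .
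\end{equation}

\smallskip
\noindent\emph{Step 4: counting parameters.}
The right side of \eqref{rhoformula} depends on only twelve elements of $\mathbb K$: the three coordinates of each of $\ell^3$, $T$ and $\Lambda^2T$ in the basis $1,\ell,\ell^2$, and the three values of $I$ on this basis. By Cramer's rule, it is a universal rational function $R_k$ of these twelve parameters, with rational coefficients. Its denominator is the determinant of multiplication by $\beta_k(1-\ell^k)$, which is nonzero at our parameters. Thirteen rational functions of twelve variables are algebraically dependent, so we may choose $P\neq0$ with $P(R_1,\dots,R_{13})=0$.
\end{proof}

\subsection{Actions which agree on a skeleton}

\begin{proof}[Proof of Proposition~\ref{flexible}]
Let $J$ be the lens space $L(p,1)$ with an open ball removed, and put $K=J\times D^2$. This is a parallelizable $5$-manifold with handles of index at most two and with spine $S^1\cup_pD^2$. Choose a map $K\to S^5/\gamma_0$ inducing an isomorphism of fundamental groups. The pulled-back tangent bundle is trivial, since it is orientable and $H^2(K;\Z/2)=0$. By immersion theory and general position, the map is homotopic to an embedding. The preimage of $K$ in $S^5$ is its universal cover $\widetilde K=\widetilde J\times D^2$, on which $\gamma_0$ acts through the first factor.

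We use two facts from \cite{Wall}. First, the image of the multisignature $\mathrm{sign}\colon L_6^s(\Z G)\to R^-$ has finite index (\S13A). Second, every $x\in L^s_6(\Z G)$ is the surgery obstruction of a normal cobordism, relative to the boundary, from the identity of $K$ to a simple homotopy equivalence $K_x\to K$ (Theorem 5.8).

Take $x\in2L_6^s(\Z G)$. The universal cover of this cobordism has zero obstruction in $L_6(\Z)=\Z/2$, so surgery turns it into a simply connected $6$-dimensional $h$-cobordism. Hence $\widetilde K_x$ is diffeomorphic to $\widetilde K$ relative to the boundary. We obtain a free action of $G$ on $\widetilde K$ which equals $\gamma_0$ near the boundary.

Choose $r$ disjoint small disks in $D^2$, place a rescaled copy of this action on the product of $\widetilde J$ with each of them, and use $\gamma_0$ on the rest of $S^5$. Call the resulting free action $\gamma_r$. Implanting $r$ copies of the normal cobordism gives a free cobordism from $\gamma_0$ to $\gamma_r$. So, with a suitable sign convention,
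\[
\rho_{\gamma_r}=\rho_{\gamma_0}+r\,\mathrm{sign}(x).
\]

Let $\Gamma=\Diff_\partial(\widetilde K)$. Together with $\gamma_0(G)$, it generates a subgroup $\Gamma\rtimes G$ of $\Diff^+(S^5)$. Each $\gamma_r$ is a splitting of $\Gamma\rtimes G\to G$, and so defines a section $s_r$ of
\[
B\Gamma\to B(\Gamma\rtimes G)\to BG .
\]
Juxtaposition in $D^2$ is a $G$-equivariant homomorphism $\Gamma\times\Gamma\to\Gamma$, and it is unital up to homotopy through such homomorphisms. It makes this fibration a fiberwise H-space with connected fibers and with unit $s_0$, in which $s_{r+r'}\simeq s_rs_{r'}$.

Suppose that $s_r$ is homotopic to $s_0$ over the $(i-1)$-skeleton, where $i\geq1$. The obstruction to a homotopy over the $i$-skeleton lies in $H^i(G;\pi_iB\Gamma)$, and it is additive under products of sections. This group is annihilated by $p$. So $s_{pr}$ is homotopic to $s_0$ over the $i$-skeleton. By induction, $s_{p^d}$ is homotopic to $s_0$ over the $d$-skeleton, and we may take
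\[
\Lambda=p^d\,\mathrm{sign}\big(2L_6^s(\Z G)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
Suppose that $H^i(\cF;\F_p)=0$ for $i>d$. Apply Proposition~\ref{flexible} to the $(d+2)$-skeleton, and let $\gamma$ be any of the resulting actions.

The bundle $B_\gamma\to BG$ is pulled back along $B\gamma$ from a bundle over $B\Diff^+(S^5)$. It has a section when $\gamma=\gamma_0$, because $\gamma_0$ fixes $\phi\in\cF$. So for our $\gamma$ it has a section over the $(d+2)$-skeleton. Hence $t^s\neq0$ in $H^{2s}(B_\gamma;\F_p)$, where $2s\in\{d+1,d+2\}$.

The circle bundle of $\chi$ over $B_\gamma$ is equivalent to $(\cF\times S^1)/G$. This fibers over a circle with fiber $\cF$, so its mod $p$ cohomology vanishes above degree $d+1$. By the Gysin sequence, multiplication by $t$ is injective on $H^i(B_\gamma;\F_p)$ for $i\geq d+1$. So $t$ is not nilpotent.

Proposition~\ref{relation} now gives
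\[
P\big(\rho_{\gamma_0}(g)+\xi(g),\ \dots,\ \rho_{\gamma_0}(g^{13})+\xi(g^{13})\big)=0\qquad\text{for all }\xi\in\Lambda .
\]
But evaluation at $g,g^2,\dots,g^{(p-1)/2}$ is an isomorphism $\Lambda\otimes\C\to\C^{(p-1)/2}$, so the image of $\Lambda$ is Zariski dense. Since $(p-1)/2\geq13$, this forces $P=0$, a contradiction.
\end{proof}

\section{The homotopy type of the moduli space}\label{last}

\subsection{Rational homotopy groups in a range}

\begin{proof}[Proof of Theorem~\ref{Dthm}]
Take $\phi\colon S^{2n+1}\to X$ in $\cF$. We compute the second map of \eqref{big} on homotopy groups. In this proof all homotopy groups are tensored with $\Q$, and the degree $r$ satisfies $2\le r\le k+1$. These degrees lie in Igusa's stable range for concordances of manifolds of dimension at least $2n$ \cite{Igusa1}.

In this range, Farrell and Hsiang \cite{FH} showed that $\pi_rB\Diff_\partial(D^{2n})=0$, and that
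\begin{equation}\label{FHeq}
\pi_rB\Diff(S^{2n+1})=\Q^2\ \text{ if }4\mid r,\qquad \pi_rB\Diff(S^{2n+1})=0\ \text{ otherwise}.
\end{equation}

\smallskip
\noindent\emph{Passing to block diffeomorphisms of the base.}
By Goodwillie's theorem \cite{Goodwillie}, the reduced rational $A$-theory of $BS^1$ is the reduced cyclic homology of $H_*(S^1;\Q)=\Lambda[\epsilon]$, shifted up by one. That cyclic homology has basis $\epsilon(d\epsilon)^i$, $i\geq0$. So the reduced $A$-theory has rank one in each positive even degree and rank zero otherwise, just like $\widetilde H_*(BS^1;\Q)$.

Waldhausen's splitting $A(X)\simeq Q(X_+)\times\mathrm{Wh}(X)$ \cite{WJR} then shows that $\mathrm{Wh}(*)\to\mathrm{Wh}(BS^1)$ is a rational equivalence. The stable concordance space of $X$ is $\Omega^2\mathrm{Wh}(X)$, and $X\to BS^1$ is $(2n+1)$-connected. So the inclusion of a disk $D^{2n}\subset X$ is a rational equivalence on concordance spaces in our range, also after taking products with cubes.

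By Hatcher's spectral sequence \cite{HatcherConc}, the same holds for the quotients $\bDiff/\Diff$ of block diffeomorphisms by diffeomorphisms. For $D^{2n}$ this quotient is rationally trivial in our range, by \cite{FH} and the finiteness of the groups of homotopy spheres. Hence $\pi_rB\Diff(X)=\pi_rB\bDiff(X)$.

\smallskip
\noindent\emph{The homotopy groups of $B\Aut(\phi)$.}
Let $\hAut(X)$ be the monoid of self-homotopy equivalences of $X\simeq\C P^n$. Its identity component is rationally equivalent to $PU(n+1)$. So $\pi_rB\hAut(X)$ has rank one for even $r\ge4$, and vanishes otherwise.

In the rational surgery exact sequence of $X\times D^r$, the normal invariants are $\bigoplus_iH^{4i-r}(X;\Q)$. The top cohomology of $X$, when it occurs in this sum, maps isomorphically to $L_{2n+r}(\Z)\otimes\Q$, and otherwise that group vanishes. Therefore
\begin{equation}\label{structure}
\pi_r\big(\hAut(X)/\bDiff(X)\big)\cong\bigoplus_{4i-r<2n}H^{4i-r}(X;\Q),
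\end{equation}
where the coordinates record the change in the Hirzebruch classes. Both contributions lie in even degrees, so their ranks add up to that of $\pi_rB\Diff(X)$.

The kernel of $\Aut(\phi)\to\Diff(X)$ is equivalent to $C^\infty(X,S^1)\simeq S^1$, and it contributes one more class, in degree $r=2$. Thus
\begin{equation}\label{auteq}
\dim\pi_rB\Aut(\phi)=
\begin{cases}
1+\lceil n/2\rceil& r\equiv0\pmod4,\\
1+\lfloor n/2\rfloor& r\equiv2\pmod4,\\
0& r\text{ odd}.
\end{cases}
\end{equation}

\smallskip
\noindent\emph{The map to $B\Diff(S^{2n+1})$ is onto.}
Let $r=4j$. An $S^{2n+1}$-bundle $E\to S^{4j}$ has two additive invariants. One is the Pontryagin class $p_j(E)\in H^{4j}(E;\Q)=\Q$, and the other is the higher Franz--Reidemeister torsion $\tau_{2j}(E)\in H^{4j}(S^{4j};\R)$. Suppose that $E$ is a circle bundle with Euler class $x$ over an $X$-bundle $Y$. Then Igusa's transfer axiom and his formula for circle bundles \cite{Igusa2} show that $\tau_{2j}(E)$ is a fixed nonzero multiple of the transfer of $x^{2j}$ along $Y\to S^{4j}$. The transfer depends only on the fiber homotopy type of $Y$ \cite{BG}.

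First choose $Y$ from \eqref{structure}, with nonzero coordinate in $H^0(X;\Q)$. It is fiber homotopy trivial, so $\tau_{2j}(E)=0$. On the section $S^{4j}\subset Y$, which lifts to $E$, the class $L_j(Y)$ is nonzero. So $p_j(E)\neq0$.

Next choose $Y$ fiber homotopy equivalent to the projectivization of a complex vector bundle of rank $n+1$ with $c_{2j}\neq0$. This is possible because $\pi_rB\Diff(X)\to\pi_rB\hAut(X)$ is onto. The transfer of $x^{2j}$ is the sum of the $2j$-th powers of the Chern roots, which is $-2j\,c_{2j}$. So $\tau_{2j}(E)\neq0$.

These two bundles are linearly independent in \eqref{FHeq}. Hence $\pi_rB\Aut(\phi)\to\pi_rB\Diff(S^{2n+1})$ is onto for all our $r$, and $\pi_k\cF$ is its kernel in degree $k$. Subtracting \eqref{FHeq} from \eqref{auteq} proves the theorem.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
By Section~\ref{possible}, $N$ is odd and at least $3$, and the fibers are circles when $N=3$ or $5$. Part (1) is the theorem of \cite{D}, and part (2) is Theorem~\ref{five}. When $N\geq7$, the fiber is $S^1$, $S^3$ or a homotopy $7$-sphere. Part (3) follows from Theorem~\ref{C} in the first two cases, and from Proposition~\ref{seven} and Lemma~\ref{criterion} in the third.

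If a space is homotopy equivalent to a finite-dimensional complex, then so is each of its covering spaces. So parts (2) and (3) exclude a finite-dimensional homotopy type for every $N>3$. They exclude it for unoriented fibers too, since the oriented moduli space is a double cover of the unoriented one. For $N=3$, the unoriented components have the homotopy type of $\R P^2$ \cite{D}.
\end{proof}

\end{document}
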